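\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Heights and zeros of three-term recurrences\\ with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recurrence $a_{n+2}=P(n)a_{n+1}+Q(n)a_n$, with $P$ and $Q$ polynomials, through the height of $a_{n+1}/a_n$. When $P$ is nonconstant and $\deg Q\leq\deg P$, we prove that the Skolem, positivity and minimality problems over $\QQ$ are decidable, and we determine when the associated continued fraction is irrational. When $Q$ has degree at most two and rational roots, we show that the height for a non-hypergeometric solution is $O(n)$ for an explicit list of recurrences, and has order $n\log n$ for all others. This answers Rubel's question on zero sets for three-term recurrences with linear outer coefficients over $\QQ$, apart from one family of Gauss contiguous relations, which remains open.
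\end{abstract}

\section{Overview}

\subsection{Introduction}

By the Skolem--Mahler--Lech theorem, the zero set of a linear recurrence sequence in characteristic zero is the union of a finite set and finitely many arithmetic progressions. Rubel \cite{Rubel} asked whether the same holds for recurrences with polynomial coefficients. B\'ezivin \cite{Bezivin} and Methfessel \cite{Methfessel} obtained the statement up to a set of density zero. Bell, Burris and Yeats \cite{BBY} proved it when the first and last coefficients are nonzero constants. The effective version, which asks for an algorithm that decides whether there is a zero, is called the \emph{Skolem problem}.

Both questions are already difficult for recurrences of the form
\begin{equation}\label{eq:rec}
 a_{n+2}=P(n)a_{n+1}+Q(n)a_n\qquad(n\geq0).
\end{equation}
Throughout, $P$ and $Q$ are polynomials over a field of characteristic zero, $Q(k)\neq0$ for all integers $k\geq0$, and solutions are not identically zero. Two consecutive terms therefore never vanish. Any recurrence $c_2(n)a_{n+2}+c_1(n)a_{n+1}+c_0(n)a_n=0$ with $c_0c_2\neq0$ can be put in this form by discarding finitely many terms and multiplying $a_n$ by a product of values of $c_2$. Up to a shift of the variable, one gets $P=-c_1(t)$ and $Q=-c_0(t)c_2(t-1)$.

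We call a solution \emph{hypergeometric} if $A(n)a_{n+1}+B(n)a_n=0$ for all $n$, with polynomials $A,B$ that are not both zero. Then $A\neq0$, and every zero of the solution is a root of $A$. Over a number field, Petkov\v{s}ek's algorithm \cite{Petkovsek} finds all hypergeometric solutions, so these cause no difficulty.

For the other solutions, asymptotic methods meet two obstacles. One may be unable to tell whether a given solution is the minimal one, and the solutions may oscillate. We overcome these obstacles for two classes of recurrences by bounding the height of $a_{n+1}/a_n$ from below. For the first class the result is complete. For the second, one explicit family is left over. In particular, we do not answer Rubel's question for all recurrences of order two.

\subsection{Recurrences with a dominant middle term}

Neumann, Ouaknine and Worrell \cite{NOW} studied \eqref{eq:rec} over $\QQ$ when $P$ is nonconstant and $\deg Q\leq\deg P$. They gave partial algorithms for the existence of a zero and for positivity, and total algorithms for certain subclasses. The missing step is to recognize the minimal solution; see \cite{Kenison,HK} for general reductions to this \emph{minimality problem}. The following elementary lemma explains its role.

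Suppose that $P,Q\in\CC[t]$ satisfy $2\deg P>\deg Q$. Choose $k_0\geq1$ such that $\abs{P(k-1)P(k)}>4\abs{Q(k)}$ for all $k\geq k_0$. We say that a solution has \emph{escaped} at $k\geq k_0$ if $\abs{a_{k+1}}\geq\frac12\abs{P(k-1)a_k}$.

\begin{lemma}\label{lem:escape}
Let $k\geq k_0$.
\begin{enumerate}
\item[(a)] If a solution has escaped at $k$, then $\abs{a_{k+2}-P(k)a_{k+1}}<\frac12\abs{P(k)a_{k+1}}$. In particular, it has escaped at $k+1$.
\item[(b)] If it has not escaped at $k+1$, then $\abs{a_{k+1}}\leq2\abs{Q(k)/P(k)}\cdot\abs{a_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $a_{k+1}\neq0$ and $\abs{Q(k)a_k}\leq2\abs{Q(k)a_{k+1}/P(k-1)}<\frac12\abs{P(k)a_{k+1}}$. In (b), we have $\abs{Q(k)a_k}\geq\abs{P(k)a_{k+1}}-\abs{a_{k+2}}\geq\frac12\abs{P(k)a_{k+1}}$.
\end{proof}

Once a real solution has escaped, all later signs are dictated by those of $P$. Our first theorem bounds the waiting time.

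\begin{theorem}\label{thm:escape}
Let $P,Q\in\QQ[t]$, with $P$ nonconstant and $\deg Q\leq\deg P$. Every solution of \eqref{eq:rec} in rational numbers is either hypergeometric, or escapes at an index that is bounded effectively in terms of $P,Q,a_0,a_1$. Consequently, the existence of a zero, positivity, eventual positivity and minimality are decidable for these sequences.
\end{theorem}

Here is a consequence for polynomial continued fractions; see \cite{BM} for earlier results when numerators and denominators have equal degree. No condition on the size of the leading coefficients is needed.

\begin{corollary}\label{cor:cf}
Under the same assumptions, the continued fraction
\[
 \omega=\cfrac{Q(0)}{P(0)+\cfrac{Q(1)}{P(1)+\dotsb}}
\]
converges in $\RR\cup\{\infty\}$. It lies in $\QQ\cup\{\infty\}$ if and only if \eqref{eq:rec} has a hypergeometric solution over $\QQ$ for which $a_{n+1}/a_n$ stays bounded as $n\to\infty$.
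\end{corollary}

\begin{proof}
By Lemma~\ref{lem:escape}, a solution never escapes if and only if its ratios are eventually bounded. Such a solution grows at most exponentially, whereas the one with $a_{k_0}=0$ grows faster. It is therefore unique up to a scalar.

The convergents of $\omega$ are the values of $-a_1/a_0$ for the solutions with $a_{m+1}=0$. Such a solution satisfies the inequality in Lemma~\ref{lem:escape}(b) for $k_0\leq k<m$. Hence every limit point of the convergents corresponds to a solution that never escapes. This proves convergence, and shows that $\omega=-a_1/a_0$ for that solution, which is the minimal one. Now apply Theorem~\ref{thm:escape}.
\end{proof}

\begin{example}
For every integer $e\geq2$ and every rational $x\neq0$, the number
\[
 y=\cfrac{x/1^e}{1+\cfrac{x/2^e}{1+\cfrac{x/3^e}{1+\dotsb}}}
\]
is irrational. Indeed, $P=(t+1)^e$ and $Q=x(t+1)^e$ give $\omega=x/(1+y)$. By \cite{Petkovsek}, the ratio of a hypergeometric solution of \eqref{eq:rec} has the form $zA(t)C(t+1)/C(t)$, with $z\neq0$ constant and $A,C$ monic polynomials. A bounded ratio forces $A=1$, and then
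\[
 z^2C(t+2)=(t+1)^e\bigl(zC(t+1)+xC(t)\bigr).
\]
This is impossible, since the right side is zero or has degree greater than $\deg C$.
\end{example}

\subsection{Recurrences with linear outer coefficients}

Now suppose that $\deg Q\leq2$ and that the roots of $Q$ are rational, with no condition on $P$. This covers all three-term recurrences whose outer coefficients $c_0,c_2\in\QQ[t]$ have degree at most one, and many of these have oscillating solutions.

\begin{definition}
The recurrence \eqref{eq:rec} is of \emph{Gauss type} if
\begin{equation}\label{eq:gauss}
 P=\mu_1(t+s_1)+\mu_2(t+s_2),\quad Q=-\mu_1\mu_2(t+\alpha)(t+\beta),\quad s_1+s_2=\alpha+\beta+1,
\end{equation}
with $\alpha,\beta,s_1,s_2\in\QQ$, and with $\mu_1,\mu_2$ in the algebraic closure of the ground field. It is \emph{classical} if it is of Gauss type, or $P=0$, or $P$ and $Q$ are both constant.
\end{definition}

Recurrences of Gauss type are contiguous relations for the function ${}_2F_1$ with rational parameters. The condition is easy to test. Write $P=P_1t+P_0$ and $Q=q(t+\alpha)(t+\beta)$, and let $\mu_1,\mu_2$ be the roots of $X^2-P_1X-q$. If $\mu_1\neq\mu_2$, then \eqref{eq:gauss} determines $s_1$ and $s_2$, and the condition is $s_1\in\QQ$. If $\mu_1=\mu_2=\mu$, the condition is $P_0=\mu(\alpha+\beta+1)$.

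Let $h$ denote the absolute logarithmic height, with $h(\infty)=0$.

\begin{theorem}\label{thm:height}
Let $K$ be a number field and $P,Q\in K[t]$. Suppose that $\deg Q\leq2$ and that all roots of $Q$ are rational. Let $(a_n)$ be a solution of \eqref{eq:rec} in $K$ that is not hypergeometric.
\begin{enumerate}
\item[(a)] If the recurrence is classical, then $h(a_{n+1}/a_n)=O(n)$.
\item[(b)] Otherwise, there are effectively computable $c,C,n_0>0$ such that
\[
 c\,n\log n\leq h(a_{n+1}/a_n)\leq C\,n\log n\qquad\text{for every }n\geq n_0.
\]
\end{enumerate}
\end{theorem}

The lower bound has no exceptional set of indices, so it controls zeros.

\begin{corollary}\label{cor:zeros}
In the situation of (b), the solution has finitely many zeros, and they can be computed. The same is true for the set of $n$ with $F(n,a_{n+1}/a_n)=0$, for any nonzero $F\in K[t,z]$.
\end{corollary}

\begin{proof}
At a zero the height vanishes. If $F(n,z)$ is not the zero polynomial, its roots have height $O(\log n)$.
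\end{proof}

The proofs of Theorems~\ref{thm:escape} and~\ref{thm:height} take up Sections~2 and~3. An interpolation determinant, in the style of Laurent \cite{Laurent}, shows that a solution which is strongly contracted by the recurrence has large height at some index. For Theorem~\ref{thm:height}, we also prove that the height is convex in the index up to an error $O(n)$, which moves this lower bound to a prescribed index. The idea of forcing rationality from congruences modulo many primes appears in the work of Perelli and Zannier \cite{PZ} and in the theory of $G$-functions \cite{Chudnovsky}.

\begin{note}
A rational solution that never escapes is the coefficient sequence of a $G$-function. Corollary~\ref{cor:cf} can therefore also be derived from the theorem of the Chudnovskys \cite{Chudnovsky}. Our argument is elementary and bounds the time of escape directly.
\end{note}

\subsection{Rubel's question}

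Together with Kronecker's theorem, Theorem~\ref{thm:height} gives the following answer.

\begin{theorem}\label{thm:SML}
Consider \eqref{eq:rec} over any field of characteristic zero, and suppose that $\deg Q\leq2$ and that all roots of $Q$ are rational. Exclude the recurrences of Gauss type for which $\lambda=\mu_1/\mu_2$ is an algebraic number, not an algebraic integer, with all conjugates on the unit circle. Then the zero set of every solution is the union of a finite set and finitely many arithmetic progressions. It is finite if the recurrence is not classical.
\end{theorem}

\begin{proof}
Suppose first that the recurrence is not classical. Let $R$ be the $\QQ$-algebra generated by $a_0,a_1$ and the coefficients of $P$ and $Q$. Invert the two leading coefficients and a nonzero element of $\{a_0,a_1\}$. Unless $\deg Q=2$ and $\deg P\leq1$, every homomorphism $R\to\bar\QQ$ gives a non-classical recurrence. In that remaining case, adjoin $\mu_1$ and $\mu_2$. If they are equal, invert $P_0-\mu(\alpha+\beta+1)$. If they differ, invert $\mu_1-\mu_2$, so that $s_1\in R$, and choose a homomorphism for which the image of $s_1$ is irrational. This is automatic if $s_1$ is algebraic, and possible by Chevalley's theorem otherwise. Zeros persist under specialization, and the specialized solution is either hypergeometric or covered by Corollary~\ref{cor:zeros}. So there are finitely many zeros.

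The case $P=0$ is trivial, and constant coefficients are covered by the Skolem--Mahler--Lech theorem. Now let the recurrence be of Gauss type. By Kronecker's theorem, we can embed the data into $\CC$ so that either $\abs\lambda\neq1$ or $\lambda$ is a root of unity.

If $\lambda=1$, write $a_n=u_n\mu_1^n\prod_{k<n}(k+\alpha)$. Then
\[
 (n+\alpha+1)(u_{n+2}-u_{n+1})=(n+\beta)(u_{n+1}-u_n).
\]
For large $n$, the differences $u_{n+1}-u_n$ are positive multiples of one complex number. So $u_n$ is constant or eventually injective.

If $\lambda\neq1$, the theorem of Birkhoff and Adams \cite{WongLi} gives a basis of solutions with asymptotic expansions $n!\,\mu_i^nf_i(n)$. Here the series $f_i\in t^{s_i-2}(1+t^{-1}\CC[[t^{-1}]])$ satisfy
\[
 (t+2)(t+1)\mu_i^2f_i(t+2)=(t+1)\mu_iP(t)f_i(t+1)+Q(t)f_i(t).
\]
If $\abs\lambda\neq1$, every solution is eventually nonzero. Suppose that $\lambda$ is a root of unity and that some solution has infinitely many zeros. Infinitely many lie in one residue class modulo the order of $\lambda$, and since the $s_i$ are real, this forces $f_1=f_2$. With $r(t)=(t+1)f_1(t+1)/f_1(t)$, the two equations give
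\[
 P=(\mu_1+\mu_2)\,r(t+1),\qquad Q=-\mu_1\mu_2\,r(t+1)r(t).
\]
Either $P=0$, or $r$ is a polynomial and the sequences $\mu_i^n\prod_{k<n}r(k)$ form a basis of solutions. In both cases the zero set is periodic.
\end{proof}

\begin{example}
For $c\in\QQ$, consider $a_{n+2}=(n+c)a_{n+1}-2(n+1)^2a_n$. Here $\mu_i=(1\pm\sqrt{-7})/2$, so the real solutions oscillate. We have $2c-3=(s_1-s_2)\sqrt{-7}$. For $c\neq3/2$, every rational solution therefore has a finite and computable set of zeros. For $c=3/2$ we get Legendre's recurrence at the point $1/\sqrt8$, which belongs to the excluded family.
\end{example}

\begin{note}
Our method gives no lower bound for recurrences of Gauss type, because the main term and the error term below then both have order $n$.
\end{note}

\section{Preparation for the proofs}

\subsection{Heights and transfer matrices}

From now on, $K$ is a number field. For each place $v$, let $\abs{\cdot}_v$ extend the usual absolute value or the $p$-adic one, and put $w_v=[K_v:\QQ_v]/[K:\QQ]$. Vectors carry the maximum norm at finite places and the Euclidean norm at infinite places. Matrices carry the operator norm. We omit $v$ when it is fixed. Set
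\[
 M(t)=\begin{pmatrix}P(t)&Q(t)\\1&0\end{pmatrix},\qquad
 x_k=\begin{pmatrix}a_{k+1}\\a_k\end{pmatrix},\qquad
 h(x_k)=\sum_vw_v\log\norm{x_k}_v.
\]
Then $h(x_k)$ differs from $h(a_{k+1}/a_k)$ by at most $\frac12\log2$. Put $d=\deg Q$ and $D=\max(1,\deg P,d)$.

For $0\leq k\leq l$, define $T_{kl}=M(l-1)\dotsm M(k)$ and $T_{lk}=T_{kl}^{-1}$, so that $x_l=T_{kl}x_k$ for all $k,l\geq0$. We use the quantities
\[
 \delta_v(k,l)=\log\norm{T_{kl}}_v-\tfrac12\log\abs{\det T_{kl}}_v,\qquad
 \xi_v(k)=\log\norm{x_k}_v-\tfrac12\log\abs{\det T_{0k}}_v.
\]
A $2\times2$ matrix has the same norm as its adjugate, so $\delta_v(k,l)=\delta_v(l,k)\geq0$. The product formula gives $h(x_k)=\sum_vw_v\xi_v(k)$. The \emph{contraction} from $k$ to $l$ is
\begin{equation}\label{eq:kappa}
 \kappa_v(k,l)=\log\frac{\norm{T_{kl}}_v\norm{x_k}_v}{\norm{x_l}_v}
 =\delta_v(k,l)+\xi_v(k)-\xi_v(l)\geq0.
\end{equation}
In particular, $\abs{\xi_v(k)-\xi_v(l)}\leq\delta_v(k,l)$.

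Let $\eta_v=\log2$ at infinite places and $\eta_v=0$ at finite ones. The next lemma is a matrix form of the four-point inequality for trees and hyperbolic space.

\begin{lemma}\label{lem:four}
For $0\leq k\leq n$, one has
\[
 \xi_v(k)+\delta_v(0,n)\leq\max\bigl(\xi_v(0)+\delta_v(k,n),\ \xi_v(n)+\delta_v(0,k)\bigr)+\eta_v.
\]
\end{lemma}

\begin{proof}
Choose a row $r$ and a column $y$ of norm one with $\abs{rT_{0n}y}=\norm{T_{0n}}$. Put $u=T_{0k}y$ and $\varphi=rT_{kn}=(\varphi_1,\varphi_2)$. Then
\[
 (\varphi u)\,x_k=(\varphi x_k)\,u+\det(u,x_k)\begin{pmatrix}-\varphi_2\\\varphi_1\end{pmatrix}.
\]
The left side has norm $\norm{T_{0n}}\norm{x_k}$. The two terms on the right have norm at most $\norm{x_n}\norm{T_{0k}}$ and $\abs{\det T_{0k}}\norm{x_0}\norm{T_{kn}}$, respectively. Take logarithms and subtract $\frac12\log\abs{\det T_{0k}\det T_{0n}}$.
\end{proof}

\begin{definition}
Fix $n\geq2$. A pair $(\gamma_v,\varepsilon_v)$ of nonnegative numbers is \emph{admissible} at $v$ if
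\[
 \abs{\delta_v(k,l)-\gamma_v(l-k)}\leq\varepsilon_v\qquad\text{for all }0\leq k\leq l\leq n.
\]
\end{definition}

We now find admissible pairs. In the rest of this section, $0\leq k\leq l\leq n$, and all implied constants are effectively computable from $K,P,Q$.

\subsection{The infinite places}

\begin{lemma}\label{lem:infinite}
Put $e=\max(\deg P,d/2)$. At every infinite place,
\[
 \log\norm{T_{kl}}=e(l-k)\log n+O(n),\qquad\log\abs{\det T_{kl}}=d(l-k)\log n+O(n).
\]
Hence $\bigl((e-d/2)\log n,\ O(n)\bigr)$ is admissible.
\end{lemma}

\begin{proof}
We have $\sum_{k\leq i<l}\log(i+1)=(l-k)\log n+O(n)$, which gives the second formula. After conjugation by $\operatorname{diag}(1,n^e)$, each $M(i)$ with $i\leq n$ has norm $O(n^e)$. This gives the upper bound in the first formula.

If $e=d/2$, the lower bound follows from $\delta(k,l)\geq0$. If $e>d/2$ and $k\geq k_0$, apply Lemma~\ref{lem:escape}(a) to the solution with $a_k=0$ and $a_{k+1}=1$. It gives $\norm{T_{kl}}\geq\prod_{k\leq i<l}\frac12\abs{P(i)}$. The factors $M(i)$ with $i<k_0$ change the logarithm of the norm by $O(1)$.
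\end{proof}

\subsection{The finite places}

Assume in this subsection and the next that $Q=q\prod_{i=1}^d(t+\alpha_i)$ with $\alpha_i\in\QQ$. Call a place $v$ over $p$ \emph{good} if $p$ is odd and unramified in $K$, the $\alpha_i$ and the coefficients of $P$ are integral at $v$, and $q$ is a unit at $v$. Call it \emph{ordinary} if it is good, $d\geq1$, and the trace of $T_{0p}$ is a unit. The reduction of $T_{0p}$ is a value of the $p$-curvature of the difference equation; compare \cite[Chapter~5]{vdPS}.

Choose $C_0\geq1$ such that, for all $n\geq1$ and $0\leq m\leq n$, the numerator of each $m+\alpha_i$ has absolute value at most $C_0n$.

\begin{lemma}\label{lem:finite}
At the finitely many finite places that are not good, $(0,O(n))$ is admissible. At a good place, $(0,0)$ is admissible if $d=0$ or $p>C_0n$. At a good place with $p\leq C_0n$, the following pairs are admissible:
\begin{enumerate}
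\item[(a)] $\bigl(0,\ \frac{dn\log p}{2(p-1)}+O(\log n)\bigr)$ in all cases;
\item[(b)] $\bigl(\frac{d\log p}{2(p-1)},\ O(\log n)\bigr)$ if the place is ordinary;
\item[(c)] $\bigl(0,\ O(np^{-2}\log p+\log n)\bigr)$ if it is not ordinary and $d\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha_i\in\ZZ_p$. The number of integers $m\in[k,l)$ with $p^r\mid m+\alpha_i$ is $(l-k)/p^r+O(1)$, and it is zero if $p^r>C_0n$. If $\alpha_i\notin\ZZ_p$, then $\abs{m+\alpha_i}$ is constant. At any fixed finite place we therefore have $\log\abs{\det T_{kl}}=O(n)$, while the $\norm{M(m)}$ are bounded. This proves the first assertion. In the second, $T_{kl}$ is integral with unit determinant.

At a good place with $p\leq C_0n$, the same count gives
\begin{equation}\label{eq:det}
 -\log\abs{\det T_{kl}}=d(l-k)\frac{\log p}{p-1}+O(\log n).
\end{equation}
Since $\norm{T_{kl}}\leq1$, this proves (a).

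The reduction of $M(m)$ has period $p$ in $m$. At an ordinary place, the reduction of $T_{0p}$ is not nilpotent. The reduction of $T_{kl}$ is a factor of one of its powers, and is therefore nonzero. Thus $\norm{T_{kl}}=1$, which proves (b).

For (c), we may assume that $d\in\{1,2\}$. If $d=2$, factor
\[
 M(t)=\begin{pmatrix}P(t)&q(t+\alpha_1)\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&t+\alpha_2\end{pmatrix}.
\]
If $d=1$, keep $M(t)$ as a single factor. Each $T_{kl}$ is now a product of consecutive terms from a sequence of integral matrices with periodic reductions. In one period, exactly $d$ reductions have rank one, and the others are invertible.

Let $G_1,G_2,\dotsc$ be the terms with singular reduction. Write the reduction of $G_i$ as a column $u_i$ times a row $\varphi_i$, periodically in $i$. The block of consecutive factors from $G_i$ to $G_{i+1}$ reduces to $z_iu_{i+1}\varphi_i$, where $z_i$ is obtained by applying the intervening factors and then $\varphi_{i+1}$ to $u_i$. The scalars $z_i$ have period $d$, and the trace of $T_{0p}$ reduces to $z_1\dotsm z_d$. As this is zero, $z_i=0$ for all $i$ of one parity.

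The corresponding blocks are disjoint. Each has norm at most $1/p$, because $p$ is unramified. The product $T_{kl}$ contains at least $d(l-k)/p-d$ of the $G_i$, hence at least $d(l-k)/(2p)-2$ of these blocks. With \eqref{eq:det}, we get
\[
 0\leq\delta(k,l)\leq\frac d2(l-k)\Bigl(\frac1{p-1}-\frac1p\Bigr)\log p+O(\log n).\qedhere
\]
\end{proof}

\subsection{Counting ordinary places}

\begin{lemma}\label{lem:ordinary}
Suppose that $d\in\{1,2\}$ and $2\deg P\leq d$. If the recurrence is classical, only finitely many places are ordinary. Otherwise,
\[
 \sum_{v\ \mathrm{ordinary},\ p\leq n}w_v\frac{\log p}p\geq\frac12\log n-O(1).
\]
\end{lemma}

\begin{proof}
We may enlarge $K$ and ignore finitely many places. Put $\alpha=\alpha_1$, and write $P=P_1t+P_0$ and $Q(t-\alpha)=t(q_2t+q_1)$. Define $u_{-1}=0$, $u_0=1$, and
\[
 u_{m+1}=P(m-\alpha)u_m+Q(m-\alpha)u_{m-1}.
\]
Modulo $v$, rotate the product $T_{0p}$ so that its rightmost factor is $M(-\alpha)$. The second column of this factor is zero, so the trace of $T_{0p}$ is congruent to $u_p$.

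The series $F=\sum u_mz^m/m!$ satisfies $F'=gF$, where
\[
 g=\sum_{m\geq0}g_mz^m=\frac{P(-\alpha)+(q_1+q_2)z}{1-P_1z-q_2z^2}.
\]
Thus $u_p$ is the constant term of $(\partial+g)^p(1)$, with $\partial=d/dz$. Jacobson's formula $(\partial+g)^p=\partial^p+g^p+g^{(p-1)}$ in characteristic $p$ gives
\[
 u_p\equiv g_0^p-g_{p-1}\pmod v.
\]
There are three cases.

If $d=1$, then $g=P_0+qz$, so $u_p\equiv P_0^p$. The recurrence is classical exactly when $P_0=0$.

If $d=2$ and $\mu_1=\mu_2=\mu$, put $\beta=\alpha_2$ and $A=P_0-\mu(\alpha+\beta+1)$. Then
\[
 g=\frac A{(1-\mu z)^2}+\frac{\mu(\beta-\alpha+1)}{1-\mu z},
\]
so $u_p\equiv A^p$. The recurrence is classical exactly when $A=0$.

If $d=2$ and $\mu_1\neq\mu_2$, then $g=\sum_i\mu_i(s_i-\alpha)/(1-\mu_iz)$. Since $\alpha$ and $s_1+s_2$ are rational,
\[
 u_p\equiv(\mu_1-\mu_2)^p(s_1^p-s_1).
\]
The recurrence is classical exactly when $s_1\in\QQ$ (note that $P=0$ gives $s_1=s_2$), and then $u_p\equiv0$. Otherwise $E=\QQ(s_1)$ has degree at least two, and the non-ordinary places are those above primes of $E$ of degree one. Mertens' theorem for $E$ says that $\sum_{N\mathfrak q\leq n}(\log N\mathfrak q)/N\mathfrak q=\log n+O(1)$, with an effective constant \cite{GL}. So the non-ordinary places contribute at most $[E:\QQ]^{-1}\log n+O(1)$ to $\sum_{p\leq n}w_v(\log p)/p$, whereas all places together contribute $\log n+O(1)$.
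\end{proof}

\section{Proofs of the theorems}

Throughout this section, $(a_n)$ is a solution in $K$ that is not hypergeometric.

\subsection{An interpolation determinant}

We first show that uniform contraction on a long interval forces a large height somewhere in that interval.

\begin{proposition}\label{prop:det}
Let $j\geq1$ and $\sigma\in\{j,-j\}$. Let $W$ be a set of $6Dj$ consecutive integers such that $k\geq0$ and $k+\sigma\geq0$ for all $k\in W$. Suppose that the numbers $\theta_v\geq0$, almost all zero, satisfy $\kappa_v(k,k+\sigma)\geq\theta_v$ for all $k\in W$. Then
\[
 \sum_vw_v\theta_v\leq4\max_{k\in W}h(x_k)+40Dj.
\]
\end{proposition}

\begin{proof}
Put $L=2Dj$ and $N=6Dj$. Let $V$ be the space of rows whose two entries are polynomials of degree less than $L$. We give it coordinates, and hence norms, by expanding each entry in the binomial coefficients $\binom{t-\min W}{i}$ with $0\leq i<L$.

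\paragraph{Step 1}
We claim that the map $V\to K^W$, $u\mapsto(u(k)x_k)_k$, is injective. Suppose that $u\neq0$ lies in its kernel. If $k,k+1\in W$, the rows $u(k+1)M(k)$ and $u(k)$ both annihilate $x_k$. The determinant of $u(t+1)M(t)$ and $u(t)$ thus has $N-1$ roots and degree at most $2L-2+D<N-1$, so it is zero.

Write $u=gu_0$, where the entries of $u_0$ are coprime. Then $u_0(t+1)M(t)=\rho(t)u_0(t)$ for a polynomial $\rho$. For $k\geq0$ the left side is nonzero at $k$, so $\rho(k)\neq0$, and
\[
 u_0(k+1)x_{k+1}=\rho(k)\,u_0(k)x_k.
\]
Since $g$ does not vanish on all of $W$, we have $u_0(k)x_k=0$ for one $k$, hence for all $k\geq0$. The solution is then hypergeometric, contrary to our assumption.

We can therefore choose $W'\subseteq W$ with $2L$ elements such that the map $V\to K^{W'}$ has determinant $\Delta\neq0$.

\paragraph{Step 2}
Fix a place $v$. We construct a large subspace of $V$ on which this map is small. If $\sigma=j$, let $A(t)=M(t+j-1)\dotsm M(t)$. If $\sigma=-j$, let $A(t)$ be the adjugate of $M(t-1)\dotsm M(t-j)$. In both cases $\deg A\leq Dj$, and $A(k)$ is a nonzero multiple of $T_{k,k+\sigma}$. Hence
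\[
 \norm{A(k)x_k}\leq\exp(-\theta_v)\norm{A(k)}\norm{x_k}\qquad(k\in W).
\]

Put $N_v=1$ if $v$ is finite and $N_v=N$ if $v$ is infinite. Over a finite extension of $K_v$, there is a row $r$ of norm one with $\norm{rA(k)}\geq\norm{A(k)}/N_v$ for all $k\in W$. At a finite place, the reduction of $r$ only has to avoid $N$ points of the projective line. At an infinite place, a uniformly distributed unit vector in $\CC^2$ fails for a given $k$ with probability at most $N^{-2}$.

Over that extension, the rows $u=g(t)\,rA(t)$ with $\deg g<Dj$ form a subspace $U$ of $V$ of dimension $Dj$, and
\begin{equation}\label{eq:small}
 \abs{u(k)x_k}\leq N_v\exp(-\theta_v)\norm{u(k)}\norm{x_k}\qquad(u\in U,\ k\in W).
\end{equation}

\paragraph{Step 3}
For $u\in V$ and $k\in W$, we have $\norm{u(k)}\leq\norm u$ at finite places and $\norm{u(k)}\leq2^N\norm u$ at infinite places. Put $B_v=1$ and $B_v=4^N$, respectively. After rescaling each $x_k$ to norm one, the evaluation map on $W'$ has norm at most $B_v$. By \eqref{eq:small}, its restriction to $U$ has norm at most $B_vN_v\exp(-\theta_v)$.

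Compute the determinant in an orthonormal basis that begins with a basis of $U$. At a finite place, this means a basis of the lattice of integral vectors. We obtain
\[
 \abs\Delta_v\leq B_v^{2L}\bigl(N_v\exp(-\theta_v)\bigr)^{Dj}\prod_{k\in W'}\norm{x_k}_v.
\]
Apply the product formula and divide by $Dj$. This gives
\[
 \sum_vw_v\theta_v\leq4\max_{k\in W}h(x_k)+4N\log4+\log N,
\]
and the last two terms add up to less than $40Dj$.
\end{proof}

\subsection{The time of escape}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
We may assume that $a_0,a_1\in\ZZ$, and we let the implied constants depend on them. Suppose that the solution has not escaped at some $n\geq\max(k_0,20D)$. By Lemma~\ref{lem:escape}(a), it has not escaped earlier. Since $Q/P$ is bounded at infinity, Lemma~\ref{lem:escape}(b) gives a computable constant $C$ with $\norm{x_{k+1}}_\infty\leq C\norm{x_k}_\infty$ for $0\leq k\leq n-2$.

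If $m$ is a common denominator for the coefficients of $P$ and $Q$, then $m^kx_k\in\ZZ^2$. Therefore $h(x_k)=O(n)$ for all $k<n$.

Put $j=\lfloor n/(20D)\rfloor$ and $W=\{0,\dotsc,6Dj-1\}$. By Lemma~\ref{lem:infinite},
\[
 \kappa_\infty(k,k+j)\geq(\deg P)\,j\log n-O(n)\qquad(k\in W).
\]
Proposition~\ref{prop:det}, with $\theta_v=0$ at the finite places, gives $j\log n=O(n)$. This is an effective bound for $n$.

For the decision problems, first use \cite{Petkovsek} to test whether the solution is hypergeometric. If it is, its ratio is a known rational function, which determines its signs and its growth. If not, it escapes within the bound just found. It is then not minimal, and Lemma~\ref{lem:escape}(a) gives the signs of all later terms.
\end{proof}

\subsection{Convexity of the height}

For oscillating solutions, the infinite place does not bound the intermediate heights. We bound them instead by the heights at the two ends of the interval. The following inequality holds for every recurrence \eqref{eq:rec} over $K$.

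\begin{theorem}\label{thm:inequality}
Let $n\geq20D$, and let $(\gamma_v,\varepsilon_v)$ be admissible pairs, almost all zero. Put $\gamma=\sum w_v\gamma_v$ and $\varepsilon=\sum w_v\varepsilon_v$. Then
\[
 \max\bigl(h(x_0),h(x_n)\bigr)\geq\frac{n\gamma}{320D}-4\varepsilon-n.
\]
\end{theorem}

\begin{proof}
Call the left side $H$. For $0\leq k\leq n$, Lemma~\ref{lem:four} gives
\begin{equation}\label{eq:V}
 \xi_v(k)\leq\max\bigl(\xi_v(0)-\gamma_vk,\ \xi_v(n)-\gamma_v(n-k)\bigr)+2\varepsilon_v+\eta_v.
\end{equation}

\paragraph{Step 1}
We bound the intermediate heights. Since $\abs{\xi_v(n)-\xi_v(0)}\leq\gamma_vn+\varepsilon_v$, both terms in the maximum are at most $(1-\frac kn)\xi_v(0)+\frac kn\xi_v(n)+\varepsilon_v$. Summing over $v$, we get
\begin{equation}\label{eq:convex}
 h(x_k)\leq H+3\varepsilon+\log2\qquad(0\leq k\leq n).
\end{equation}

\paragraph{Step 2}
Next we show that each place contracts on one half of the interval. Put $m=\lfloor n/2\rfloor$. Call $v$ a \emph{left} place if the first term attains the maximum in \eqref{eq:V} for $k=m$, and a \emph{right} place otherwise. At a left place, for $0\leq k\leq l\leq m$,
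\begin{align*}
 \xi_v(l)&\leq\xi_v(m)+\gamma_v(m-l)+\varepsilon_v\leq\xi_v(0)-\gamma_vl+3\varepsilon_v+\eta_v,\\
 \xi_v(k)&\geq\xi_v(0)-\gamma_vk-\varepsilon_v.
\end{align*}
By \eqref{eq:kappa} and $\delta_v\geq0$, it follows that
\begin{equation}\label{eq:contract}
 \kappa_v(k,l)\geq\gamma_v\abs{l-k}-4\varepsilon_v-\eta_v.
\end{equation}
At a right place, the same argument with the interval reversed proves \eqref{eq:contract} for $m\leq l\leq k\leq n$.

\paragraph{Step 3}
One of the two kinds of places contributes at least $\gamma/2$ to $\gamma$. Put $j=\lfloor n/(20D)\rfloor$. If the left places do, take $\sigma=j$, and let $W$ consist of the first $6Dj$ integers in $[0,n]$. Otherwise take $\sigma=-j$ and the last $6Dj$ integers. Because $7Dj\leq m$, both $W$ and $W+\sigma$ lie in the appropriate half.

Set $\theta_v=\max(0,\gamma_vj-4\varepsilon_v-\eta_v)$ at places of the chosen kind, and $\theta_v=0$ elsewhere. Proposition~\ref{prop:det} and \eqref{eq:convex} give
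\[
 \frac{j\gamma}2-4\varepsilon-\log2\leq4(H+3\varepsilon+\log2)+2n.
\]
The assertion follows, since $j\geq n/(40D)$ and $5\log2\leq2n$.
\end{proof}

\subsection{Growth of the height}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Take the admissible pairs from Lemmas~\ref{lem:infinite} and~\ref{lem:finite}. At good places with $p\leq C_0n$, use Lemma~\ref{lem:finite}(b) if the place is ordinary and Lemma~\ref{lem:finite}(c) if it is not. The sum $\sum p^{-2}\log p$ converges, and there are $O(n/\log n)$ primes up to $C_0n$. Hence
\[
 \varepsilon=O(n),\qquad
 \gamma=\Bigl(e-\frac d2\Bigr)\log n+\frac d2\sum_{v\ \mathrm{ordinary},\ p\leq C_0n}w_v\frac{\log p}{p-1}.
\]
By \eqref{eq:kappa}, we have $h(x_n)\leq h(x_0)+n\gamma+\varepsilon$, which is $O(n\log n)$.

If the recurrence is classical, then $e=d/2$, and $\gamma=O(1)$ by Lemma~\ref{lem:ordinary} (or trivially, if $d=0$). This proves (a).

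If it is not classical, then either $e-d/2\geq1/2$, or $d\in\{1,2\}$ and Lemma~\ref{lem:ordinary} applies. In both cases $\gamma\geq\frac14\log n-O(1)$. Theorem~\ref{thm:inequality} gives
\[
 \max\bigl(h(x_0),h(x_n)\bigr)\geq\frac{n\log n}{1280D}-O(n),
\]
with an effective constant. This proves (b).
\end{proof}

The assumption $\deg Q\leq2$ served only to count the ordinary places and to control the others. In higher degree, the same proof gives a conditional result.

\begin{theorem}
Suppose that $Q$ is nonconstant with rational roots, and that
\[
 \limsup_{n\to\infty}\frac1{\log n}\sum_{v\ \mathrm{not\ ordinary},\ p\leq n}w_v\frac{\log p}p\leq\frac1{2000D}.
\]
Then every non-hypergeometric solution in $K$ satisfies $h(a_{n+1}/a_n)\geq c\,n\log n$ for some $c>0$ and all large $n$. In particular, every solution in $K$ has finitely many zeros.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:finite}(a) in place of Lemma~\ref{lem:finite}(c). With $\rho=1/(2000D)$, we get $\gamma\geq\frac d2(1-\rho-o(1))\log n$ and $\varepsilon\leq\frac d2(\rho+o(1))\,n\log n$. Since $(1-\rho)/(320D)>4\rho$, the result follows from Theorem~\ref{thm:inequality}.
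\end{proof}

\end{document}
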